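\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\prodin}[2]{\langle #1,#2\rangle}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Failure of comparison for the normalized $p(x)$-Laplacian]
{Failure of comparison principles for the normalized $p(x)$-Laplacian and tug-of-war games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

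\begin{abstract}
We show that the strong comparison principle fails for the normalized $p(x)$-Laplacian in every dimension $n\geq 3$. For a H\"older continuous exponent arbitrarily close to $2$, there are two different ordered solutions in a ball that agree on half of it. We also construct a bounded exponent, smooth outside a compact null set, for which the Dirichlet problem has two solutions, both obtained by smooth approximation. In three dimensions the exceptional set is a Cantor set on a line. As an application, we obtain the corresponding statements for tug-of-war games with varying probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Peres, Schramm, Sheffield and Wilson \cite{PSSW} and Peres and Sheffield \cite{PS} represented $\infty$-harmonic and $p$-harmonic functions as limits of values of tug-of-war games. Arroyo, Heino and Parviainen \cite{AHP} allowed the probabilities of the game to depend on the position. They proved a H\"older estimate that does not use any continuity of the probabilities. For continuous probabilities, they showed that the values converge along subsequences to viscosity solutions of
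\begin{equation}\label{eq}
\Delta^N_{p(x)}u:=\Delta u+(p(x)-2)\Delta_\infty^Nu=0,
\qquad \Delta_\infty^Nu:=\frac{\prodin{D^2u\nabla u}{\nabla u}}{\abs{\nabla u}^2}.
\end{equation}
The equation also arises from mappings of finite distortion \cite{AH}. Much is now known about the regularity of a single solution or value function, see \cite{ALPR,S18,S22,WZ}.

In this paper we compare two solutions. The \emph{strong comparison principle} asserts that two solutions $u\leq v$ in a domain are identical as soon as they agree at one point. In terms of the game, a raise of the payoff on an open part of the boundary should benefit the maximizer wherever the game starts. For linear uniformly elliptic equations this is just the strong maximum principle, and it needs no regularity of the coefficients. For constant $p\neq2$, it holds where one of the gradients does not vanish \cite{T}, and it holds in the plane by a theorem of Manfredi \cite{M}. There are also results for equations with a positive source \cite{DS,Le}. For $p$-harmonic functions in dimension $n\geq3$ it is a long-standing open problem, as is unique continuation; see \cite{Li} and, for the present status, \cite{Frac,Z}.

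Our main result, Theorem \ref{thm:strong}, is that the strong comparison principle is false for \eqref{eq} in every dimension $n\geq3$. The exponent is H\"older continuous, it is arbitrarily close to $2$ in the H\"older norm, and it is smooth outside a hyperplane. We find a whole order interval of boundary data on a ball for which all solutions vanish in the lower half of the ball. In particular, unique continuation fails as well. Observe that \eqref{eq} is uniformly elliptic and has no lower order terms, so that its solutions do satisfy the strong maximum principle and Harnack's inequality. It follows that the problem for $p$-harmonic functions cannot be settled by an argument that is stable under small H\"older perturbations of the exponent for all $p$.

The main idea is the following. The linearization of \eqref{eq} at a solution $u$ has a drift of order $\abs{p-2}\abs{D^2u}/\abs{\nabla u}$. This can be very large, even for $p$ close to $2$, if $u$ oscillates rapidly. We build $u$ from harmonic waves with alternating directions and increasing frequencies, an idea that goes back to the counterexamples of Pli\'s \cite{P} and Miller \cite{Mi} to unique continuation for linear equations; see also \cite{F,Ma}. A fine corrugation of $u$, in the spirit of Nash \cite{N}, then turns the drift towards the hyperplane. The difficulty is that the linearization is relevant only when the difference of the two solutions is much smaller than $u$, whereas the drift is only a small fraction of the frequency of $u$. We resolve this by letting the amplitude of $u$ rise and fall infinitely often. The drift acts on the rising and on the falling parts alike, and so it wins against the net decay of $u$.

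Our second result concerns uniqueness. For variable exponents this question was raised in \cite[Section 8]{JLP}, see also \cite{S18,S22,WZ}. Since the H\"older estimate does not depend on a modulus of continuity of $p$, solutions for a discontinuous exponent can be obtained as limits of solutions for smooth ones. In Theorem \ref{thm:weak}, we show that for $n\geq3$ the limit can depend on the approximation. For linear equations with a full matrix of measurable coefficients, this is a theorem of Nadirashvili \cite{Na}, see also Safonov \cite{Sa}. Equation \eqref{eq} has only one scalar coefficient, and our mechanism is different. We use a subsolution and a supersolution that are increasing functions of each other along a line, and we let the ratio of their slopes grow on a Cantor set of common critical points. The two functions initially need different exponents. We merge these into one by lamination, using correctors as in Evans' perturbed test function method \cite{E}.

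We emphasize that the first example does not decide the strong comparison principle for constant or Lipschitz exponents, and that the exponent in the second example is discontinuous. As an application, we state the consequences of both examples for the game in Theorem \ref{thm:game}.

\section{Preliminaries}\label{sec:prelim}

We denote by $B_r$ the open ball of radius $r$ centered at the origin, and by $\Omega\subset\R^n$ a smooth bounded domain. An \emph{exponent} is a function with values in a compact subinterval of $(1,\infty)$. The positive constants $c$ and $C$ may change from line to line.

For brevity, we write $Sv:=\Delta^N_\infty v$. If $v\in C^2$, then $\Delta^N_{p(x)}v(x)$ is defined when $\nabla v(x)\neq0$. When $p(x)=2$, we define it to be $\Delta v(x)$, whatever the gradient is. Any statement about this quantity includes the claim that it is defined.

We use two elementary formulas at points where $\nabla v\neq0$. If $\gamma'>0$, then
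\begin{equation}\label{chain}
\Delta^N_{p(x)}\gamma(v)=\gamma'(v)\Delta^N_{p(x)}v+(p(x)-1)\gamma''(v)\abs{\nabla v}^2.
\end{equation}
If $e=\nabla v/\abs{\nabla v}$ and $\xi^\bot:=\xi-\prodin{\xi}{e}e$, then
\begin{equation}\label{lin}
S'_vw:=\frac{d}{ds}\Big|_{s=0}S(v+sw)=\prodin{D^2w\,e}{e}+\frac{2}{\abs{\nabla v}}\prodin{D^2v\,e}{(\nabla w)^\bot}.
\end{equation}

\begin{definition}\label{def:visc}
Let $p$ be a continuous exponent. A function $u\in C(\Omega)$ is a viscosity subsolution to \eqref{eq} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$, we have
\[
\Delta\phi(x)+(p(x)-2)\prodin{D^2\phi(x)e}{e}\geq0.
\]
Here $e=\nabla\phi(x)/\abs{\nabla\phi(x)}$ if $\nabla\phi(x)\neq0$, and otherwise the inequality is required for some unit vector $e$. The function $u$ is a viscosity solution if both $u$ and $-u$ are viscosity subsolutions.
\end{definition}

This is equivalent to \cite[Definition 6.1]{AHP}. We call $b\in C(\ol\Omega)$ an \emph{upper barrier} for $p$ if every $x\in\Omega$ has a neighborhood with a $C^2$ function $\phi$ such that
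\begin{equation}\label{barrier}
\phi\geq b,\qquad \phi(x)=b(x),\qquad \Delta^N_{p(x)}\phi(x)<0.
\end{equation}
We call $b$ a \emph{lower barrier} if $-b$ is an upper barrier.

\begin{lemma}\label{lem:barrier}
Let $u\in C(\ol\Omega)$ be a viscosity solution to \eqref{eq} and let $b$ be an upper barrier. If $u\leq b$ on $\partial\Omega$, then $u\leq b$ in $\Omega$.
\end{lemma}

\begin{proof}
An interior maximum point of $u-b$ would be a local maximum point of $u-\phi$, with $\phi$ as in \eqref{barrier}. This contradicts Definition \ref{def:visc}.
\end{proof}

\subsection{The tug-of-war game}
In the game of \cite{AHP} with step size $\eps$, each player proposes a vector of length $\eps$, and a fair coin selects one of the two vectors, say $\nu$. With probability $(p(x)-1)/(p(x)+n)$, the token moves from $x$ to $x+\nu$. Otherwise it moves to a uniformly distributed point of the $(n-1)$-dimensional ball of radius $\eps$ around $x$ orthogonal to $\nu$. The game is stopped in an $\eps$-neighborhood of $\partial\Omega$, and the maximizer receives the value of a continuous payoff function $F$ there. We refer to \cite[Section 2.1]{AHP} for the stopping rule, and we need only the following result.

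\begin{theorem}[{\cite[Theorems 3.7 and 6.2]{AHP}}]\label{thm:AHP}
Let $p\in C(\ol\Omega)$ be an exponent and let $F$ be continuous in a neighborhood of $\partial\Omega$. Then the game has a value $u_\eps$. Every sequence of step sizes tending to zero has a subsequence along which $u_\eps$ converges uniformly on $\ol\Omega$ to a viscosity solution of \eqref{eq} that is continuous on $\ol\Omega$ and equals $F$ on $\partial\Omega$.
\end{theorem}

The statement in \cite{AHP} mentions one subsequence, but its proof is an Arzel\`a--Ascoli argument that applies to any sequence of step sizes.

\section{Strong comparison}\label{sec:strong}

In this section, we prove the main result. First, we reduce it to the construction of a smooth solution which is enclosed between strict sub- and supersolutions in a half space. The construction is then carried out in Section \ref{sec:constr}.

\begin{theorem}\label{thm:strong}
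Let $n\geq3$ and $\eta>0$. There exist an exponent $p$ on $\ol B_1\subset\R^n$, smooth outside $\{x_3=0\}$, with
\[
\norm{p-2}_{C^{0,1/24}(\ol B_1)}<\eta,
\]
and functions $u,w\in C^\infty(\ol B_1)$ with the following properties.
\begin{enumerate}
\item[(i)] The function $u$ is a viscosity solution to \eqref{eq} in $B_1$.
\item[(ii)] We have $u=w=0$ for $x_3\leq0$, and $w>0$ for $x_3>0$.
\item[(iii)] Let $0\leq s\leq 1$. If a viscosity solution $v\in C(\ol B_1)$ to \eqref{eq} satisfies $u\leq v\leq u+sw$ on $\partial B_1$, then $u\leq v\leq u+sw$ in $B_1$.
\end{enumerate}
In particular, there is a viscosity solution $v\geq u$ such that $v=u$ in $B_1\cap\{x_3\leq0\}$ and $v\not\equiv u$.
\end{theorem}

\begin{proposition}\label{prop:strong}
There exist a ball $B\subset\R^3$ centered at the origin, an exponent $p\in C^{0,1/24}(\ol B)$ which is smooth outside $\{x_3=0\}$, and $u,w\in C^\infty(\ol B)$ such that $p=2$ and $u=w=0$ for $x_3\leq0$, while for $x_3>0$ we have $w>0$ and
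\begin{equation}\label{strict}
\Delta^N_{p(x)}(u+sw)<0=\Delta^N_{p(x)}u<\Delta^N_{p(x)}(u-sw)\qquad\text{for all }0<s\leq1.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Regard the functions of Proposition \ref{prop:strong} as functions of $n$ variables, and rescale a small ball $B_r$ to $B_1$. The equation is invariant under this change of variables, and the H\"older norm of $p-2$ becomes $O(r^{1/24})$. Properties (i) and (ii) are clear.

Let $0<s\leq1$, and let $v$ be a viscosity solution with $v\leq u+sw$ on $\partial B_1$. Suppose that $v-u-sw$ has a maximum $M>0$, attained at $x_0\in B_1$. By \eqref{strict}, the point $x_0$ is not in the open upper half ball. In the open lower half ball, $v$ is harmonic and $v\leq M$. Since $v\leq0$ on the lower hemisphere, we have $v<M$ in the open lower half ball. Hence $x_0\in\{x_3=0\}$, and Hopf's lemma gives $c>0$ such that
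\[
v\leq M+cx_3\qquad\text{near $x_0$, for $x_3\leq0$.}
\]
For $x_3\geq0$, we have $v\leq M+u+sw\leq M+Cx_3^2$. Thus $\phi=M+cx_3/2-x_3^2$ touches $v$ from above at $x_0$. This is impossible, because $p(x_0)=2$ and $\Delta\phi<0$.

We have shown that $v\leq u+sw$ in $B_1$. In the same way, the inequality $v\geq u-sw$ passes from the boundary to the interior. Letting $s\to0$ where necessary, we get (iii). For the last assertion, apply Theorem \ref{thm:AHP} with $F=u+w$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:strong}}\label{sec:constr}
The proof consists of three steps. First, we write down an almost harmonic function $u_0$ and a much smaller positive function $w_0$. Then we correct them so that they are harmonic and strictly superharmonic, respectively, outside a set on which $u_0$ is nondegenerate. Finally, we add a corrugation on this set and define the exponent.

\subsubsection*{Step 1: An almost harmonic function}
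We write $t=x_3$, and we assume that $\abs{x_1}\leq1$ and that $t>0$ is small. Define
\[
\sigma(t)=\frac{\cos(1/t)}{t^2},\qquad
\lambda(t)=\exp\Big(3\pi\int_t^1s\sqrt{1+\sigma(s)^2}\,ds\Big),\qquad
V=\lambda\,(-1,0,\sigma),\qquad \kappa=\abs V.
\]
Then $\lambda'=-3\pi t\kappa$. The integrand is $s^{-1}\abs{\cos(1/s)}+O(s)$, so that the integral is $\frac2\pi\log\frac1t+O(1)$. Therefore
\begin{equation}\label{sizes}
ct^{-6}\leq\lambda\leq Ct^{-6},\qquad ct^{-6}\leq\kappa\leq Ct^{-8}.
\end{equation}
For $k\geq1$, the $k$th derivatives of $\sigma$ and of $\sqrt{1+\sigma^2}$ are $O(t^{-4k})$. Since $t^{-4}\leq Ct^2\kappa$, it follows that
\begin{equation}\label{slow}
\abs{V^{(k)}}+\abs{\kappa^{(k)}}\leq C_k\kappa(t^2\kappa)^k,\qquad
\abs{\lambda^{(k+1)}}\leq C_kt\kappa(t^2\kappa)^k\qquad (k\geq0).
\end{equation}
In particular $\abs{(1/\kappa)'}\leq Ct^2$, and
\begin{equation}\label{slow2}
\abs{V(t')-V(t)}\leq Ct\kappa(t)\qquad\text{if }\abs{t'-t}\leq\frac1{t\kappa(t)}.
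\end{equation}

The function $\kappa$ will be the frequency of $u_0$, and $e^A$ its amplitude, where
\[
A(x)=-\lambda(t)\big(3+x_1+\sin(1/t)\big).
\]
We also set $w_0=e^{-6\lambda}$. Then
\begin{equation}\label{gap}
e^A\leq e^{-\lambda}\qquad\text{and}\qquad w_0e^{-A}\leq e^{-\lambda}.
\end{equation}
Moreover, $\nabla A=V+3\pi t\kappa\,(3+x_1+\sin(1/t))\,e_3$ and $\nabla w_0=18\pi t\kappa w_0e_3$. Thus
\begin{equation}\label{Aest}
\abs{\nabla A-V}\leq Ct\kappa,\qquad \abs{D^kA}+w_0^{-1}\abs{D^kw_0}\leq C_kt^2\kappa^k\quad(k\geq2).
\end{equation}

For an integer $j\geq1$, let $t_j$ be given by $\lambda(t_j)=j$, and put
\[
\xi_j=\begin{cases}\kappa(t_j)\,(0,1,0),&\text{if $j$ is even},\\
\lambda(t_j)\,(\sigma(t_j),0,1),&\text{if $j$ is odd}.\end{cases}
\]
Note that, for each $t$, the vectors $\kappa\,(0,1,0)$, $\lambda\,(\sigma,0,1)$ and $V$ are orthogonal and have length $\kappa$. Fix $0\leq\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$, and define
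\[
u_0(x)=e^{A(x)}\sum_{j\geq1}\chi(\lambda(t)-j)\cos\prodin{\xi_j}{x}.
\]
Let $\mathcal H$ be the compact family of harmonic functions
\[
h(y)=e^{\prodin{y}{\nu_3}}\Big(a\cos(\prodin{y}{\nu_1}+\theta_1)+(1-a)\cos(\prodin{y}{\nu_2}+\theta_2)\Big),
\]
where $0\leq a\leq1$, $\theta_1,\theta_2\in[0,2\pi]$, and $\nu_1,\nu_2,\nu_3$ are orthonormal. We write $\cO(t^j)$ for a function of $y$ whose $C^k(B_2)$-norm is at most $C_kt^j$ for every $k$.

\begin{lemma}\label{lem:model}
If $\abs{x_1}\leq3/4$ and $t=x_3>0$ is small, then there is $h_x\in\mathcal H$ such that
\[
e^{-A(x)}u_0\big(x+y/\kappa(t)\big)=h_x(y)+\cO(t).
\]
\end{lemma}

\begin{proof}
By \eqref{Aest}, we have $A(x+y/\kappa)-A(x)=\prodin{y}{V/\kappa}+\cO(t)$. By \eqref{slow}, each rescaled cutoff function equals $\chi(\lambda(t)-j)+\cO(t)$. Only indices with $\abs{\lambda(t)-j}\leq2$ occur. For these, $\lambda'=-3\pi t\kappa$ and \eqref{slow2} give $\abs{t_j-t}\leq1/(t\kappa(t))$. Using \eqref{slow2} again, we see that $\xi_j/\kappa(t)$ differs by $O(t)$ from $(0,1,0)$ if $j$ is even, and from $\lambda(t)(\sigma(t),0,1)/\kappa(t)$ if $j$ is odd. Finally, $\chi(\lambda(t)-j)\neq0$ for at most two consecutive indices.
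\end{proof}

\subsubsection*{Step 2: Moving the error}
For $h\in\mathcal H$, consider the real analytic function
\[
E_h=\prodin{D^2h\nabla h}{\nabla h}\,\abs{\nabla h\times e_3}^2.
\]
The first factor is positive where both cosines equal one. The second factor does not vanish identically, because a harmonic function of $y_3$ alone is affine. Hence $\{E_h=0\}$ is a null set. By the compactness of $\mathcal H$,
\begin{equation}\label{small}
\lim_{\eta\to0}\,\sup_{h\in\mathcal H}\abs{\{y\in B_1:\abs{E_h(y)}\leq\eta\}}=0.
\end{equation}

Let $G=(-1/2,1/2)^2\times(0,t_*)$, where $t_*>0$ is small. None of the constants below depends on $t_*$. Consider the maximal closed dyadic cubes $Q\subset\{0<t<1\}$ whose side length is at most $1/\max_Q\kappa$, and keep those that meet $G$. They cover $G$, have disjoint interiors, and form a locally finite family in $\{t>0\}$. Denote the center of $Q$ by $x_Q$, and put $\kappa_Q=\kappa(x_Q)$ and $h_Q=h_{x_Q}$. By \eqref{slow2}, the side length of $Q$ is between $1/4$ and $1$ in the variable $y=\kappa_Q(x-x_Q)$.

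Given $\vartheta>0$, we can find $\eta>0$ and smooth functions $0\leq\zeta_Q',\zeta_Q\leq1$, compactly supported in the interior of $Q$, such that
\begin{equation}\label{cutoffs}
\abs{Q\cap\{\zeta_Q'\neq1\}}\leq\vartheta\abs Q,\qquad
\zeta_Q=1\text{ on }\supp\zeta_Q',\qquad
\abs{E_{h_Q}(y)}\geq\eta\text{ on }\supp\zeta_Q,
\end{equation}
and whose derivatives in $y$ are bounded independently of $Q$. Indeed, by \eqref{small} it suffices to compose $E_{h_Q}$ and the distances to the faces with fixed cutoff functions. We put $Z=\sum_Q\zeta'_Q$ and $G'=B_{t_*/2}\cap\{t>0\}$.

\begin{lemma}\label{lem:correct}
Let $m=t\kappa^2e^A$ or $m=t^2\kappa^2w_0$, and assume that $\abs{D^kg}\leq C_k\kappa^km$ in $G$ for all $k\geq0$. If $\vartheta$ is a sufficiently small absolute constant, then there is $\phi\in C^\infty(G')$ such that
\[
\Delta\phi=g\ \text{ in }G'\cap\{Z=0\},\qquad \abs{D^k\phi}\leq C_k'\kappa^{k-2}m\ \text{ in }G'.
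\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$ multiplied by a smooth function which is supported in $B_1$ and equals one near the origin. Then $\Delta\Gamma=\delta_0+k_0$ with $k_0\in C_c^\infty(B_1)$. Define
\begin{align*}
\mathcal Gf(x)&=\int_G\kappa(x')\,\Gamma\big(\kappa(x')(x-x')\big)(1-Z(x'))f(x')\,dx',\\
\mathcal Rf(x)&=\int_G\kappa(x')^3k_0\big(\kappa(x')(x-x')\big)(1-Z(x'))f(x')\,dx',
\end{align*}
so that $\Delta\mathcal Gf=(1-Z)f+\mathcal Rf$ in $G$. Only points $x'$ with $\abs{x-x'}\leq2/\kappa(x)$ contribute. In this ball, both $\kappa$ and $m$ are comparable to their values at $x$, with absolute constants. By \eqref{cutoffs}, the part of the ball where $x'\in G$ and $Z\neq1$ has measure at most $C\vartheta\kappa(x)^{-3}$. With the norm $\norm f_m=\sup_G\abs f/m$, we get
\[
\abs{\mathcal Gf}\leq C\kappa^{-2}m\norm f_m,\qquad \abs{D^k\mathcal Rf}\leq C_k\vartheta\kappa^km\norm f_m.
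\]
For small $\vartheta$, the Neumann series therefore gives $f$ with $f+\mathcal Rf=g$ and $\norm f_m\leq2\norm g_m$. This equation also shows that $\abs{D^kf}\leq C_k\kappa^km$. The function $\phi=\mathcal Gf$ satisfies $\Delta\phi=g-Zf$ in $G$. The bounds for $D^k\phi$ follow from interior estimates in balls of radius $1/\kappa$.
\end{proof}

We fix such a $\vartheta$, and hence $\eta$. By Lemma \ref{lem:model} and \eqref{Aest}, we can apply Lemma \ref{lem:correct} to $g=\Delta u_0$ with the first weight, and to $g=\Delta w_0+t^2\kappa^2w_0$ with the second weight. Subtracting the resulting functions from $u_0$ and $w_0$, we obtain $u_1$ and $w_1$ with
\begin{equation}\label{offZ}
\Delta u_1=0\quad\text{and}\quad\Delta w_1=-t^2\kappa^2w_0\qquad\text{in }G'\cap\{Z=0\}.
\end{equation}

\subsubsection*{Step 3: The corrugation}
Fix a cube $Q$ that meets $B_{t_*/4}$. We work in the variable $y$, and $t$ now denotes the third coordinate of $x_Q$. Put $\zeta=\zeta_Q$ and
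\begin{equation}\label{hats}
\hat u=e^{-A(x_Q)}u_1=h_Q+\cO(t),\qquad \hat w=\frac{w_1}{w_0(x_Q)}=1+18\pi t\,y_3+\cO(t^2).
\end{equation}
Let $e=\nabla\hat u/\abs{\nabla\hat u}$, and let $\bot$ refer to $e$. By \eqref{cutoffs}, there is an absolute constant $c_0>0$ such that
\[
\abs{\nabla\hat u}\geq2c_0,\qquad\abs{S\hat u}\geq c_0,\qquad\abs{e_3^\bot}\geq c_0
\]
in a neighborhood of $\supp\zeta$ in $Q$. The following calculations take place in this neighborhood, where $\sgn S\hat u$ is locally constant.

We use the phase function $\varphi=\hat u+c_0(\sgn S\hat u)y_3$, and write
\[
\omega=\nabla\varphi,\qquad\omega_e=\prodin{\omega}{e}\geq c_0,\qquad
d=\frac{2\omega_e}{\abs{\nabla\hat u}}\prodin{\omega^\bot}{\nabla\hat w}.
\]
Since $\omega^\bot=c_0(\sgn S\hat u)e_3^\bot$, the expansion \eqref{hats} gives the key inequality
\begin{equation}\label{sign}
\frac{d\abs\omega^2}{S\hat u}\geq ct.
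\end{equation}
Let $\Lambda$ be a large constant to be fixed below, and assume that $\Lambda t_*$ is small. With $a=\sqrt{\Lambda t}\,\zeta$ and $\theta=\varphi(y)/t^3$, we define
\[
\tilde u=\hat u+t^6a\cos\theta,\qquad\tilde w=\hat w+t^6\psi(y,\theta),
\]
where
\[
\psi(y,\theta)=\frac{aI\cos\theta-\frac18a^2d\abs\omega^2\cos2\theta}{J},\qquad
\begin{aligned}
I&=\abs\omega^2S'_{\hat u}\hat w+d\,\Delta\hat u-\omega_e^2\Delta\hat w,\\
J&=\abs\omega^2S\hat u-\omega_e^2\Delta\hat u.
\end{aligned}
\]
Here $\abs J\geq c$, because $\Delta\hat u=O(t)$. Both corrections are supported in $\supp\zeta$, and they change the gradients by $O(t^3)$. Differentiating twice and using \eqref{lin}, we obtain, up to errors $O(t^3)$,
\begin{align*}
\Delta\tilde u&=\Delta\hat u-a\abs\omega^2\cos\theta,&
\Delta\tilde w&=\Delta\hat w+\abs\omega^2\psi_{\theta\theta},\\
S\tilde u&=S\hat u-a\omega_e^2\cos\theta,&
S'_{\tilde u}\tilde w&=S'_{\hat u}\hat w+\omega_e^2\psi_{\theta\theta}-ad\cos\theta.
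\end{align*}
In particular, $1/2\leq S\tilde u/S\hat u\leq2$. We define the exponent by
\[
p=2-\frac{\Delta\tilde u}{S\tilde u},
\]
so that $\Delta^N_p\tilde u=0$ holds exactly. By \eqref{offZ}, we have $p=2$ outside $\supp\zeta$. Thus $p$ extends smoothly to $Q$ by the value $2$, and
\begin{equation}\label{pbounds}
\abs{p-2}\leq C\sqrt{\Lambda t},\qquad\abs{\nabla_yp}\leq Ct^{-3}.
\end{equation}

Next, we estimate the linearized operator $L=\Delta+(p-2)S'_{\tilde u}$. The terms containing $\psi_{\theta\theta}\cos\theta$ cancel, and by the choice of $\psi$ we get
\begin{align*}
S\tilde u\;L\tilde w&=S\tilde u\,\Delta\tilde w-\Delta\tilde u\,S'_{\tilde u}\tilde w\\
&=S\hat u\,\Delta\hat w-\Delta\hat u\,S'_{\hat u}\hat w+J\psi_{\theta\theta}+aI\cos\theta-a^2d\abs\omega^2\cos^2\theta+O(t^3)\\
&=S\hat u\Big(\Delta\hat w-\frac{\Delta\hat u}{S\hat u}S'_{\hat u}\hat w-\frac{a^2d\abs\omega^2}{2S\hat u}+O(t^3)\Big).
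\end{align*}
By \eqref{hats}, the sum of the first two terms in the parentheses is at most $Ct^2$. By \eqref{offZ}, it is at most $-t^2/2$ wherever $\zeta\neq1$. The third term is at most $-c\Lambda t^2\zeta^2$ by \eqref{sign}. Hence, if we choose first $\Lambda$ large and then $t_*$ small, we have
\begin{equation}\label{Lw}
L\tilde w\leq-t^2/8.
\end{equation}

We now return to the variable $x$, and set $u=e^{A(x_Q)}\tilde u$ and $w=w_0(x_Q)\tilde w$ in each cube $Q$. Near $\partial Q$ we have $u=u_1$, $w=w_1$ and $p=2$. Thus $u$, $w$ and $p$ are smooth in $B_{t_*/4}\cap\{x_3>0\}$, and $w>0$.

Outside $\bigcup_Q\supp\zeta_Q$, the relations \eqref{strict} follow from \eqref{offZ}. On $\supp\zeta_Q$, the function $u\pm sw$ is a positive multiple of $\tilde u\pm s'\tilde w$, where $0<s'\leq e^{-\lambda(t)}$ by \eqref{gap}. In the variable $y$, the $C^2$-norms of $\tilde u$ and $\tilde w$ are bounded and $\abs{\nabla\tilde u}\geq c_0$. Therefore, Taylor's formula and \eqref{Lw} give
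\[
\pm\Delta^N_p(\tilde u\pm s'\tilde w)\leq s'L\tilde w+C(s')^2\leq s'\big(-t^2/8+Ce^{-\lambda(t)}\big)<0.
\]
This proves \eqref{strict}.

Finally, we put $u=w=0$ and $p=2$ for $x_3\leq0$. By \eqref{sizes} and \eqref{gap}, every derivative of $u$ and $w$ is bounded by a power of $1/x_3$ times $C\exp(-cx_3^{-6})$. Hence $u$ and $w$ are smooth. By \eqref{sizes} and \eqref{pbounds}, we have $\abs{p-2}\leq Cx_3^{1/2}$ and $\abs{\nabla p}\leq Cx_3^{-11}$ for $x_3>0$. Let $x$ and $x'$ be two points with $x_3>0$ and $x_3\geq x_3'$. We use the first bound if $\abs{x-x'}\geq x_3^{12}$, and the second bound otherwise. In both cases $\abs{p(x)-p(x')}\leq C\abs{x-x'}^{1/24}$. This completes the proof of Proposition \ref{prop:strong}, with $B=B_{t_*/8}$. \qed

\section{Non-uniqueness}\label{sec:weak}

In this section, we show that even uniqueness is lost if the exponent is discontinuous on a small set. Following the terminology of the linear theory \cite{CEF}, we call $u\in C(\ol\Omega)$ a \emph{good solution} for a measurable exponent $p$ if it is a uniform limit of viscosity solutions for smooth exponents $p_j$. Here $p_j\to p$ almost everywhere, and all $p_j$ take values in one compact subinterval of $(1,\infty)$.

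\begin{theorem}\label{thm:weak}
Let $n\geq3$. There exist a smooth bounded domain $\Omega\subset\R^n$, a compact null set $K\subset\Omega$, an exponent $p\in C^\infty(\ol\Omega\setminus K)$, exponents $p_j^\pm\in C^\infty(\ol\Omega)$, a smooth function $F$, a point $x_0\in\Omega$ and a constant $c_*>0$ such that the following hold.
\begin{enumerate}
\item[(i)] All the exponents take values in one compact subinterval of $(1,\infty)$. On each compact subset of $\ol\Omega\setminus K$, we have $p_j^+=p_j^-=p$ for large $j$.
\item[(ii)] Any viscosity solutions $u_j^\pm\in C(\ol\Omega)$ for the exponents $p_j^\pm$ with boundary values $F$ satisfy $u_j^-(x_0)\geq u_j^+(x_0)+c_*$.
\item[(iii)] There are two different good solutions for $p$ with boundary values $F$. Both are viscosity solutions to \eqref{eq} in $\Omega\setminus K$.
\end{enumerate}
If $n=3$, then $\Omega$ is a ball and $K$ is a Cantor set on a line, whose Hausdorff dimension can be taken arbitrarily small.
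\end{theorem}

We use cylindrical coordinates $(r,\varphi,z)$ in $\R^3$, and we call $\{r=0\}$ the axis. Fix $0<\varrho\leq1/10$ and define
\[
T_\iota x=\varrho x+\frac\iota2e_3,\qquad\iota\in\{-1,1\}.
\]
Let $K$ be the nonempty compact set with $K=T_1K\cup T_{-1}K$. It lies on the axis, and its dimension is $\log2/\log(1/\varrho)$. We also regard it as a subset of $\R$. The balls $T_\iota B_2$ are disjoint and contained in $B_{7/10}$. The set $\ol B_1\setminus K$ is tiled by the images of the closure of
\[
D:=B_1\setminus(T_1\ol B_1\cup T_{-1}\ol B_1)
\]
under the finite compositions of the maps $T_\iota$.

\begin{proposition}\label{prop:weak}
For $\Omega=B_1\subset\R^3$, there exist exponents $p$ and $p_j^\pm$ as in Theorem \ref{thm:weak}\,(i), upper barriers $b_j^+$ for $p_j^+$, and lower barriers $b_j^-$ for $p_j^-$, whose restrictions $b^\pm$ to $\ol D$ are independent of $j$ and satisfy
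\begin{equation}\label{dip}
(b^+-b^-)(x_0)<\min_{\partial B_1}(b^+-b^-)\qquad\text{for some }x_0\in D.
\end{equation}
For the upper barriers $b_j^+$ and $-b_j^-$, the functions $\phi$ in \eqref{barrier} can be chosen so that $\Delta^N_{p_j^\pm}\phi(x)<-c\abs{\nabla\phi(x)}$, with $c>0$ independent of $j$ and $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
First, let $n=3$. Choose a number $m$ strictly between the two sides of \eqref{dip}, and a smooth function $F$ with $b^-+m\leq F\leq b^+$ on $\partial B_1$. By Lemma \ref{lem:barrier}, we have $u_j^-\geq b_j^-+m$ and $u_j^+\leq b_j^+$. This gives (ii) with $c_*=m-(b^+-b^-)(x_0)$.

If $n>3$, we write the points of $\R^n$ as $(x_1,x_2,x'')$ and set $z=\abs{x''}-L$ with a large constant $L$. Let $\Omega=\{x_1^2+x_2^2+z^2<1\}$, and pull back $K$, the exponents and the barriers by the map $(x_1,x_2,z)$. This leaves $S\phi$ unchanged and adds $(n-3)\phi_z/(L+z)$ to $\Delta\phi$. By the last assertion of the proposition, the barriers remain barriers for large $L$, and (ii) follows as before.

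The solutions $u_j^\pm$ exist by Theorem \ref{thm:AHP}. They satisfy the extremal inequalities of Pucci with fixed ellipticity constants. Hence they are uniformly bounded and equicontinuous on $\ol\Omega$, by the Krylov--Safonov estimate and the exterior ball barrier \cite[Section 4.3]{CC}. Their subsequential limits are good solutions, which differ at $x_0$ by (ii). They solve \eqref{eq} in $\Omega\setminus K$ by the stability of viscosity solutions.
\end{proof}

\subsection{Lamination}
The next lemma shows that one oscillating exponent can act as two different exponents on two functions, provided that their gradients are not parallel.

\begin{lemma}\label{lem:lam}
Let $O\subset\R^3$ be open, and let $v_1,v_2\in C^\infty(O)$ have linearly independent gradients at every point. Let $\chi\in C_c^\infty(O)$ with $0\leq\chi\leq1$, and put $p_1=2-\chi^2/2$ and $p_2=2+\chi^2/2$. Then for each $\eta>0$ there are a smooth exponent $p$ and smooth functions $\tilde v_1,\tilde v_2$ such that $p=2$ and $\tilde v_i=v_i$ outside $\supp\chi$, and
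\[
\abs{\tilde v_i-v_i}+\abs{\nabla\tilde v_i-\nabla v_i}+\abs{\Delta^N_p\tilde v_i-\Delta^N_{p_i}v_i}\leq\eta,\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Let $P_i=p_i-1$, and let $c_i$ be the squared cosine of the angle between $\nabla v_1$ and $\nabla v_i$. Thus $c_1=1$ and $c_2<1$. Define
\[
P(x,\theta)=a+a'\cos\theta,\qquad a=P_1+\frac{\chi^2}{1-c_2},\qquad a'=\chi\sqrt{\frac{a+P_1}{1-c_2}}.
\]
Then $a^2-(a')^2=P_1^2$, so that $P>0$. A direct calculation gives
\[
(1-c_i+c_ia)^2-(c_ia')^2=(1-c_i+c_iP_i)^2,\qquad i=1,2.
\]
For $s>\abs{s'}$, the mean of $(s+s'\cos\theta)^{-1}$ over a period is $(s^2-(s')^2)^{-1/2}$. Hence the mean of $(1-c_i+c_iP)^{-1}$ is $(1-c_i+c_iP_i)^{-1}$. If $c_i>0$, this says that the right hand side of
\[
\partial_\theta^2\psi_i=\frac{P_i-P}{1-c_i+c_iP}\,Sv_i
\]
has mean zero. The same is true if $c_2=0$, since then $a=P_2$. Let $\psi_i(x,\theta)$ be the periodic solution of this equation with mean zero. It is smooth and vanishes for $x\notin\supp\chi$. For large $N$, put
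\[
p=1+P(x,Nv_1),\qquad\tilde v_i=v_i+\frac{\psi_i(x,Nv_1)}{N^2\abs{\nabla v_1}^2}.
\]
Then $\tilde v_i-v_i=O(1/N)$ in $C^1$, and
\[
\Delta^N_p\tilde v_i=\Delta v_i+(P-1)Sv_i+(1-c_i+c_iP)\partial_\theta^2\psi_i+O(1/N)=\Delta^N_{p_i}v_i+O(1/N).\qedhere
\]
\end{proof}

We also need the following functions of one variable. For any $0<\eta<\Lambda$, there is an even function $\beta\in C_c^\infty(-\eta,\eta)$ with
\begin{equation}\label{beta}
\beta''=-\Lambda\text{ near }0,\qquad-\Lambda\leq\beta''\leq\eta,\qquad\abs\beta+\abs{\beta'}\leq\eta.
\end{equation}
It is obtained by integrating twice an even function with integral zero and very small support.

\subsection{Proof of Proposition \ref{prop:weak}}
All the barriers are perturbations of the harmonic function
\[
U=x_1^2-x_2^2=r^2\cos2\varphi.
\]
We first construct two functions that are critical on $K$ and agree on the axis. Then we bend them to obtain \eqref{dip}, and apply Lemma \ref{lem:lam}. Finally, we modify them in small balls that cover $K$. There are three small parameters $\vartheta$, $\tau$ and $\delta$, which are chosen in this order. Because of the self-similarity, it is enough to make the estimates in $\ol D$.

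\subsubsection*{Step 1: Self-similar functions}
We choose smooth rotationally symmetric functions $\ell>0$ and $\Psi$ on $\ol B_2\setminus K$ such that
\[
\ell\circ T_\iota=\varrho\ell,\qquad\Psi\circ T_\iota=\Psi+\iota/2,
\]
and such that $\psi(z):=\Psi(ze_3)$ satisfies
\begin{equation}\label{psi}
\psi'<0\ \text{ outside }K,\qquad\psi(-1)=-1,\qquad\psi(1)=1.
\end{equation}
To do so, prescribe both functions in $\ol B_2\setminus B_{4/5}$, with $\psi(z)=\pm1-(z\mp1)/10$ for $4/5\leq\pm z\leq2$. Copy them to the two images of this shell, interpolate in $B_{4/5}\setminus\bigcup_\iota T_\iota B_2$, and continue by the scaling rules. On the three segments of the axis where we interpolate, $\psi$ has to pass from $-1.02$ to $-1.4$, from $0.4$ to $-0.4$, and from $1.4$ to $1.02$. Thus \eqref{psi} can be achieved.

For $\abs\mu\leq1$, define
\[
g_\mu(z)=\int_0^ze^{\mu\psi(s)}\ell(se_3)\,ds,\qquad
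G_\mu(x)=\int_{\R^2}g_\mu(z+s_1x_1+s_2x_2)\rho(s)\,ds,
\]
where $x\in B_{3/2}$ and $\rho\geq0$ is a radial mollifier supported in $\{\abs s<1/10\}$. Since $\varrho e^{1/2}<1$, the function $(1+\abs\Psi)e^{\abs\Psi}\ell$ is bounded. Thus $g_\mu$ is well defined and strictly increasing, and
\begin{equation}\label{gscale}
g_\mu(\varrho z+\iota/2)=\varrho^2e^{\iota\mu/2}g_\mu(z)+g_\mu(\iota/2).
\end{equation}
The function $G_\mu$ obeys the same scaling rule, is smooth outside $K$, and equals $g_\mu$ on the axis. In $\ol D$, we have $\partial_zG_0\geq c$ and $\norm{G_\mu-G_0}_{C^2}\leq C\abs\mu$.

Let $\zeta$ be a smooth cutoff function with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For a small constant $a_0>0$, put
\[
G=G_0+\zeta\Big(\frac r{a_0\ell}\Big)(\hat G-G_0),\qquad
\hat G=\sum_{k=0}^{12}\frac{(-r^2/4)^k}{(k!)^2}\,g_0^{(2k)}(z).
\]
Both $\hat G-G_0$ and its $z$-derivative are $O(r^2)$, so that $\partial_z(G-G_0)=O(a_0^2)$. We can therefore fix $a_0$ so that
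\begin{equation}\label{G}
\partial_zG\geq c,\qquad\abs{\partial_rG}\leq Cr,\qquad\abs{\Delta G}\leq Cr^{24}\qquad\text{in }\ol D.
\end{equation}

\subsubsection*{Step 2: Two functions that agree on the axis}
Let $a=\delta^{2/3}$ and $\omega=\omega_0(r/(a\ell))$. Here $\omega_0$ is a fixed smooth nondecreasing function with $\omega_0(s)=s^{24}$ for $0\leq s\leq1/2$ and $\omega_0(s)=1$ for $s\geq1$. For small $\delta$, the function $R=r^2\omega$ satisfies
\begin{equation}\label{R}
\partial_rR\geq2r\omega,\qquad\abs{\partial_zR}\leq Ca^2\omega,\qquad\abs{\nabla R}\leq Cr\omega,\qquad\abs{D^2R}\leq C\omega,
\end{equation}
and $\omega\geq cr^{24}$. For the second inequality, note that $\partial_zR=0$ when $r\geq a\ell$.

We set $\Pi=R\,h(\varphi)$ with $h(\varphi)=e^{-k\cos4\varphi}$. Then $\Delta\Pi\leq(Ch+h'')\omega$ with $C$ independent of $k$, and $h''=-16kh$ where $\cos2\varphi=0$. We fix a large $k$. Then, for all small $\vartheta$,
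\begin{equation}\label{wedge}
\Delta\Pi\leq-\omega\qquad\text{if }\abs{\cos2\varphi}\leq\vartheta.
\end{equation}
With $\delta\leq\tau$, define
\[
v^\pm=U+\delta G\pm\tau\Pi.
\]
These functions are $C^2$ outside $K$, and smooth outside the axis. In $\ol D$ we have
\[
\nabla v^\pm=\nabla U+\delta\,\partial_zG\,e_3+O(\tau r),\qquad D^2v^\pm=D^2U+O(\tau).
\]
Hence $c(r+\delta)\leq\abs{\nabla v^\pm}\leq C(r+\delta)$. For $r\geq\delta$, it follows that
\[
\prodin{D^2v^\pm\nabla v^\pm}{\nabla v^\pm}=8r^2\cos2\varphi+O(\tau r^2).
\]
If $\tau$ is small compared with $\vartheta$, then
\begin{equation}\label{Ssign}
\sgn(\cos2\varphi)\,Sv^\pm\geq c\vartheta\qquad\text{if }r\geq\delta\text{ and }\abs{\cos2\varphi}\geq\vartheta/2.
\end{equation}

Choose a smooth function $0\leq\chi\leq1$ on $\R^3$ which equals one on $\{r\geq2\delta,\ \abs{\cos2\varphi}\geq\vartheta\}$ and is supported in $\{r>\delta,\ \abs{\cos2\varphi}>\vartheta/2\}$. We introduce the auxiliary exponents
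\[
q^\pm=2\mp\tfrac12\chi^2\sgn(\cos2\varphi).
\]
By \eqref{Ssign}, we have $\pm\Delta^N_{q^\pm}v^\pm=\pm\delta\Delta G+\tau\Delta\Pi-\frac12\chi^2\abs{Sv^\pm}$. Consequently,
\begin{equation}\label{vineq}
\pm\Delta^N_{q^\pm}v^\pm\leq\begin{cases}-\tau\omega/2,&\text{if }r\geq2\delta,\\ C\delta^8,&\text{if }r\leq2\delta.\end{cases}
\end{equation}
In the first case we used \eqref{G} and \eqref{wedge} when $\abs{\cos2\varphi}\leq\vartheta$, and \eqref{Ssign} otherwise. In the second case we used $\omega\leq C(\delta/a)^{24}=C\delta^8$.

The gradients of $v^+$ and $v^-$ are linearly independent outside the axis. Indeed, by considering only their $r$- and $z$-components and using \eqref{G} and \eqref{R}, we obtain
\begin{equation}\label{cross}
\abs{\nabla v^+\times\nabla v^-}\geq2\tau\big(\delta\,\partial_zG\,\partial_r\Pi-Cr\abs{\partial_z\Pi}\big)\geq\tau(c\delta-Ca^2)r\omega\geq c\tau\delta r\omega.
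\end{equation}

\subsubsection*{Step 3: Bending}
Let $\gamma_\mu=g_\mu\circ g_0^{-1}$. For $z\notin K$, we have
\begin{equation}\label{gamma}
\gamma_\mu'(g_0(z))=e^{\mu\psi(z)},\qquad\gamma_\mu''(g_0(z))=\mu\psi'(z)e^{\mu\psi(z)}/\ell(ze_3).
\end{equation}
We fix $\mu=\delta^6$, write $\zeta_a=\zeta(r/(a\ell))$, and define
\[
f^\pm=\zeta_a\,\delta\gamma_{\pm\mu}(v^\pm/\delta)+(1-\zeta_a)\Big(e^{\pm\mu\Psi}(v^\pm-\delta G_0)+\delta G_{\pm\mu}\Big).
\]
Since $v^\pm\circ T_\iota=\varrho^2v^\pm+\delta g_0(\iota/2)$, the rule \eqref{gscale} gives
\begin{equation}\label{fscale}
f^\pm\circ T_\iota=\varrho^2e^{\pm\iota\mu/2}f^\pm+\delta g_{\pm\mu}(\iota/2).
\end{equation}
In $\ol D\cap\supp\zeta_a$, we have
\begin{equation}\label{level}
v^\pm/\delta=g_0(z)+O(a^2/\delta)=g_0(z)+O(\delta^{1/3}).
\end{equation}
Thus $v^\pm/\delta$ stays in a fixed compact set disjoint from $g_0(K)$. On this set $\gamma_{\pm\mu}$ is smooth, it differs from the identity by $O(\mu)$ in $C^2$, and $\pm\gamma''_{\pm\mu}\leq-c\mu$ by \eqref{psi} and \eqref{gamma}. It follows that
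\begin{equation}\label{close}
\norm{f^\pm-v^\pm}_{C^2(\ol D)}\leq C\mu\delta^{-1}a^{-2}\leq C\delta^3.
\end{equation}

We claim that, for small $\delta$,
\begin{equation}\label{fineq}
\nabla f^\pm\neq0\ \text{ and }\ \pm\Delta^N_{q^\pm}f^\pm<0\ \text{ in }\ol D,\qquad
\nabla f^+\times\nabla f^-\neq0\ \text{ in }\ol D\cap\{r>0\}.
\end{equation}
If $r\geq a\ell$, then $\omega=1$. By \eqref{close} and $\abs{\nabla v^\pm}\geq c\delta$, replacing $v^\pm$ by $f^\pm$ changes the left hand sides of \eqref{vineq} and \eqref{cross} by $O(\delta^2)$ and $O(\delta^3)$. The margins are $\tau/2$ and $c\tau\delta^{5/3}$, so that the claim holds. If $r\leq a\ell$, then $\nabla f^\pm$ is a positive multiple of $\nabla v^\pm$, and \eqref{chain} and \eqref{vineq} give
\[
\pm\Delta^N_{q^\pm}f^\pm\leq C\delta^8-c\mu\abs{\nabla v^\pm}^2/\delta\leq C\delta^8-c\delta^7<0.
\]
This proves \eqref{fineq}.

Next, we verify \eqref{dip} for $f^\pm$. We have $g_\mu-g_{-\mu}=2\mu(W+o(1))$ uniformly as $\delta\to0$, where $W(z)=\int_0^z\psi(s)\ell(se_3)\,ds$. By \eqref{psi}, we have $W'(-1)<0<W'(1)$. Hence there is $x_0=z_0e_3\in D$, independent of $\delta$, with
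\[
W(z_0)<W_*:=\min\{W(-1),W(1)\}.
\]
At this point, $f^+-f^-=2\delta^7(W(z_0)+o(1))$. On $\partial B_1\cap\{r\leq a\ell\}$, we have $\abs z=1+o(1)$. There the inequality $v^+\geq v^-$ and \eqref{level} give
\[
f^+-f^-\geq\delta(\gamma_\mu-\gamma_{-\mu})(v^-/\delta)\geq2\delta^7(W_*-o(1)).
\]
On the rest of $\partial B_1$, the estimate \eqref{close} gives $f^+-f^-\geq2\tau\Pi-C\delta^3\geq c\tau\delta^{4/3}$. Therefore
\begin{equation}\label{fdip}
(f^+-f^-)(x_0)<\min_{\partial B_1}(f^+-f^-)
\end{equation}
for small $\delta$.

\subsubsection*{Step 4: A common exponent}
We first make the inequalities in \eqref{fineq} independent of the exponent near $\partial D$. Take $\beta$ as in \eqref{beta}, with $\Lambda$ large and then $\eta$ small, depending on all the previous choices. Add $\pm\beta(\abs x-1)$ to $f^\pm$. Add also the corresponding rescaled terms near all the images of $\partial B_1$, so that \eqref{fscale} remains valid. We keep the notation $f^\pm$.

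The Hessian of $\beta(\abs x-1)$ is $\beta''\,x\otimes x/\abs x^2+O(\eta)$, and in $\ol D$ the values and gradients of $f^\pm$ change by $O(\eta)$. Since $\beta''\leq\eta$, the properties \eqref{fineq} and \eqref{fdip} persist, except that we keep the linear independence only for $r\geq\delta/2$. Since $\beta''=-\Lambda$ near zero, we have in addition
\begin{equation}\label{collar}
\pm\Delta^N_qf^\pm<0\quad\text{for all }q\in[3/2,5/2],\text{ in a neighborhood of }\partial D.
\end{equation}

By \eqref{collar}, we may multiply $\chi$ by a cutoff function with compact support in $D$ without losing the inequalities in \eqref{fineq}. We then apply Lemma \ref{lem:lam} in $D\cap\{r>\delta/2\}$, with $(v_1,v_2)=(f^+,f^-)$ where $\cos2\varphi>0$, and with $(v_1,v_2)=(f^-,f^+)$ where $\cos2\varphi<0$. This gives a smooth exponent $p$ on $\ol D$ and functions $b^\pm\in C^2(\ol D)$ that satisfy \eqref{dip} and
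\begin{equation}\label{bineq}
\pm\Delta^N_pb^\pm<0\ \text{ in }\ol D,\qquad p=2\ \text{ and }\ b^\pm=f^\pm\ \text{ near }\partial D.
\end{equation}
We extend $p$ by $p\circ T_\iota=p$, and by $p=2$ on $K$. Then $p$ is an exponent on $\ol B_1$ which is smooth outside $K$.

\subsubsection*{Step 5: Closing the construction}
It remains to fill in the small balls around $K$. Here we use different exponents for the upper and for the lower barrier.

Let $\beta_0$ be as in \eqref{beta} with $\Lambda=5$ and $\eta=1/100$, and define
\[
\Xi=\tfrac45-\abs x^2-\beta_0(x_1+x_2)-\beta_0(x_1-x_2),\qquad\xi^\pm=U\mp\sqrt\tau\,\Xi.
\]
Then $\Xi\geq c$ in $\ol B_{4/5}$ and $\Xi\leq-c$ for $\abs x\geq0.95$. Moreover, there is an absolute constant $d>0$ such that $\Delta\Xi\geq3$ in the set $\Sigma=\{\min(\abs{x_1+x_2},\abs{x_1-x_2})\leq d\}$. We may assume that $\vartheta\leq d^2$ and $3\delta\leq d$. Then $\chi=1$ and $r\geq d/2$ in $\ol B_1\setminus\Sigma$.

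The horizontal gradient of $\Xi$ is $O(r)$, and $\partial_z\Xi=-2z$. As in \eqref{Ssign}, we therefore have $\sgn(\cos2\varphi)S\xi^\pm\geq c\vartheta r^2-2\sqrt\tau$ in $\ol B_1\cap\supp\chi$. Considering $\Sigma$ and its complement separately, we get for small $\tau$
\begin{equation}\label{xiineq}
\pm\Delta^N_{q^\pm}\xi^\pm\leq\sqrt\tau(1-\Delta\Xi)-c\vartheta\chi^2r^2<0\qquad\text{in }\ol B_1.
\end{equation}
Define $\hat b^\pm=\xi^\pm$ in $B_{4/5}$, and
\[
\hat b^+=\min\{f^+,\xi^+\},\qquad\hat b^-=\max\{f^-,\xi^-\}\qquad\text{in }\ol B_1\setminus B_{4/5}.
\]
Since $\abs{f^\pm-U}\leq C\tau$ in $\ol D$, we have $\hat b^\pm=\xi^\pm$ near $\ol B_{4/5}$, and $\hat b^\pm=f^\pm$ for $\abs x\geq0.95$. Let $\hat q^\pm=2+\chi_0(q^\pm-2)$, where $\chi_0\in C_c^\infty(B_1)$ is a cutoff function that equals one outside a sufficiently small neighborhood of $\partial B_1$. By \eqref{fineq}, \eqref{collar} and \eqref{xiineq}, the function $\hat b^+$ is an upper barrier for $\hat q^+$, and $\hat b^-$ is a lower barrier for $\hat q^-$.

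Finally, let $T$ be a composition of $k\geq0$ of the maps $T_\iota$. By \eqref{fscale}, we have $f^\pm\circ T=\lambda_T^\pm f^\pm+m_T^\pm$ with constants $\lambda_T^\pm>0$ and $m_T^\pm$. For $j\geq1$, we define
\begin{align*}
p_j^\pm\circ T&=p,&b_j^\pm\circ T&=\lambda_T^\pm b^\pm+m_T^\pm&&\text{in }\ol D,\quad\text{if }k<j,\\
p_j^\pm\circ T&=\hat q^\pm,&b_j^\pm\circ T&=\lambda_T^\pm\hat b^\pm+m_T^\pm&&\text{in }\ol B_1,\quad\text{if }k=j.
\end{align*}
Near each of the separating spheres, we have $p_j^\pm=2$ and $b_j^\pm=f^\pm$. Thus the exponents $p_j^\pm$ are smooth and satisfy Theorem \ref{thm:weak}\,(i), and the functions $b_j^\pm$ are barriers.

The functions $\phi$ in \eqref{barrier} are rescaled copies of $\pm b^\pm$, $\pm f^\pm$ and $\pm\xi^\pm$. For the original functions, the inequality $\Delta^N\phi<-c\abs{\nabla\phi}$ holds by compactness. The rescaling multiplies $c$ by $\varrho^{-k}\geq1$. This completes the proof of Proposition \ref{prop:weak}. \qed

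\section{Application}\label{sec:app}

In this section, we return to the game. We denote its value for the exponent $p$ and the payoff $F$ by $u_\eps[p,F]$. The first part of the next theorem says that, in the limit, a raise of the payoff on the whole open upper hemisphere can be worth nothing in the lower half of the ball. The second part says that the probabilities in an arbitrarily small neighborhood of $K$ can change the limiting value by a fixed amount.

\begin{theorem}\label{thm:game}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] Let $p$, $u$ and $w$ be as in Theorem \ref{thm:strong}, and let $F$ be a continuous payoff with $u\leq F\leq u+w$ on $\partial B_1$. Then $u_\eps[p,F]\to0$ uniformly in $\ol B_1\cap\{x_3\leq0\}$ as $\eps\to0$.
\item[(ii)] With the notation of Theorem \ref{thm:weak}, we have for every $j$
\[
\liminf_{\eps\to0}u_\eps[p_j^-,F](x_0)\geq\limsup_{\eps\to0}u_\eps[p_j^+,F](x_0)+c_*.
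\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:AHP}, every sequence of step sizes tending to zero has a subsequence along which the values converge uniformly to a viscosity solution with boundary values $F$. In case (i), every such solution vanishes in the lower half ball by Theorem \ref{thm:strong}. In case (ii), we choose sequences that realize the lower and the upper limit, and apply Theorem \ref{thm:weak}\,(ii) to the two limit functions.
\end{proof}

\end{document}
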